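\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\cor}{cor}

\begin{document}

\title{Universal Families of Non-Completely-Continuous Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A68, 47B38, 47L20, 46B28, 46B42, 03E17}

\begin{abstract}
Girardi and Johnson proved that the Rademacher coefficient map
$T_0\colon L_1\to\ell_\infty$ factors through every non-completely-continuous
operator with domain $L_1$, and that no single operator plays this role for
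arbitrary domains. Both results are sharpened here. If the range is $L_1$, or
any Banach lattice not containing $c_0$, then $T_0$ can be replaced by one of
the Walsh multipliers
\[
 U_a\colon L_1\to L_1,\qquad U_ar_S=\frac{a^{|S|}}{|S|+1}\,r_S\qquad(0<a\le1).
\]
For each operator from $L_1$ to $L_1$ we identify the supremum of the $a$ for
which $U_a$ factors through it. It follows that the non-completely-continuous
operators from $L_1$ to $L_1$ have a countable universal set but no finite one,
and that a chain of continuum many closed ideals lies above the completely
continuous operators. For operators between arbitrary Banach spaces, the least
size of a universal set is shown to be the dominating number $\dd$.
\end{abstract}

\maketitle

An operator $S$ \emph{factors through} an operator $T$ if $S=BTA$ for some
operators $A$ and $B$. Given a class $\mathfrak C$ of operators, call a set
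$\mathfrak S\subset\mathfrak C$ \emph{universal} for $\mathfrak C$ if through
each member of $\mathfrak C$ there factors some member of $\mathfrak S$. When
$\mathfrak C$ is the complement of an operator ideal, such a set is a complete
list of obstructions to membership in the ideal. One obstruction is enough for
weak compactness \cite{LP} and for compactness \cite{J}.

Girardi and Johnson \cite{GJ} took up the \emph{completely continuous}
operators, those that send weakly null sequences to norm null sequences. They
proved two things. First, the map $T_0\colon L_1\to\ell_\infty$ that lists the
Rademacher coefficients of a function factors through every
non-completely-continuous operator with domain $L_1$ \cite[Corollary~4]{GJ}.
Second, no single operator is universal for all non-completely-continuous
operators \cite[Theorem~5]{GJ}, although a set of size continuum is
\cite[Proposition~6]{GJ}. Beanland and Causey \cite{BC} strengthened the second
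result by excluding Borel universal sets, and Causey \cite{C} gave ordinal
versions of it. These results place the least size of a universal set between
$\aleph_1$ and $2^{\aleph_0}$. Theorem~\ref{thm:d} determines it.

The first result produces an operator into $\ell_\infty$, so its left factor
needs only the Hahn--Banach theorem. For a general range nothing better is
possible, since the given operator may be $T_0$ itself. For operators from $L_1$
to $L_1$ more is known: Bourgain \cite{Bo} showed that those which are not
completely continuous fix a copy of $(\sum\ell_2)_{\ell_1}$. They need not fix a
copy of $L_1$, as Rosenthal's convolution by a biased coin shows \cite{R}.
Theorem~\ref{thm:main} says that an explicit average $U_a$ of Rosenthal's
convolutions factors through each of them, and it finds the threshold for $a$.
Corollary~\ref{cor:lattice} extends the factorization to all ranges that embed
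in a Banach lattice not containing $c_0$. For these ranges the conclusion is
strictly stronger than the factorization of $T_0$, because $T_0$ factors through
every $U_a$ while no $U_a$ factors through $T_0$.

Scalars are real, and $B(X)$ is the closed unit ball of $X$. We realize $L_1$ on
$\Delta=\{-1,1\}^{\N}$ with its Haar measure $\mu$, and write
$\langle f,g\rangle=\int fg\,d\mu$ and $(f\otimes g)(x,y)=f(x)g(y)$. The algebra
of operators from $L_1$ to $L_1$ is $\mathcal L(L_1)$. A \emph{cell of level}
$n\ge0$ is a subset of $\Delta$ obtained by prescribing the coordinates in
$[n]=\{1,\dots,n\}$. For a sequence $\{h_k\}$ of functions and a finite set
$S\subset\N$, put $h_S=\prod_{k\in S}h_k$. The coordinates on $\Delta$ are the
Rademacher functions $r_k$, so the $r_S$ are the Walsh functions. We use the
convention $0^0=1$.

Some terminology is needed for Theorem~\ref{thm:main}. For $|t|\le1$, let $N_t$
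be convolution with the product probability measure whose coordinates have mean
$t$. It is a positive contraction on $L_1$, and $N_tr_S=t^{|S|}r_S$. For a
finite signed measure $\lambda$ on $[-1,1]$, put
$N_\lambda=\int N_t\,d\lambda(t)$, the integral being taken pointwise. Then
\[
 \|N_\lambda\|\le\|\lambda\|,\qquad N_\lambda r_S=\hat\lambda(|S|)\,r_S,
 \qquad\text{where } \hat\lambda(j)=\int t^j\,d\lambda(t).
\]
For $0<a\le1$ set $U_a=a^{-1}\int_0^aN_t\,dt$. The composition $T_0U_a$ is $T_0$
followed by an invertible diagonal operator, so $T_0$ factors through $U_a$. The
converse fails, because $T_0$ takes its values in $c_0$ and every operator from
$c_0$ to $L_1$ is compact. No novelty is claimed for the operators $U_a$
themselves. As reported in \cite{N}, Acuaviva has recently used biased product
measures and resolvent averages of convolutions to construct complemented
subspaces of $L_1$.

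Each $T\in\mathcal L(L_1)$ has a modulus $|T|$ of the same norm, and there is a
unique finite signed Borel measure $\nu_T$ on $\Delta\times\Delta$ with
\[
 \langle Tf,g\rangle=\int f\otimes g\,d\nu_T\qquad(f\in L_1,\ g\in L_\infty).
\]
Moreover $|\nu_T|=\nu_{|T|}$. Hence $\|\nu_T\|\le\|T\|$, and both marginals of
$|\nu_T|$ are absolutely continuous with respect to $\mu$. This representation
is standard; compare \cite{K}. Call $\rho\in L_\infty(|\nu_T|)$ a
\emph{correlation} of $T$ if it is the weak* limit of $\{f_k\otimes g_k\}$ for
some weak*-null sequences $\{f_k\}$ and $\{g_k\}$ in $B(L_\infty)$. Define
\[
 \cor(T)=\sup\{\|\rho\|_{L_\infty(|\nu_T|)}:\rho\text{ is a correlation of }T\}
 \in[0,1].
\]
This is a local and asymptotic variant of the maximal correlation of two random
variables. Parts (b) and (c) of Lemma~\ref{lem:cor} are modeled on the
monotonicity and the tensorization of that quantity; see \cite{W}.

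The operator $U_a$ illustrates the definition. To sample from $\nu_{U_a}$, draw
$t$ uniformly from $[0,a]$, and then draw independent pairs $(x_k,y_k)$ of
unbiased signs whose product has mean $t$. The weak* limit of
$\{r_k\otimes r_k\}$ is the hidden parameter $t$, whose essential supremum is
$a$. The theorem says that any larger correlation is enough to reproduce $U_a$
exactly.

\begin{theorem}\label{thm:main}
Let $T\in\mathcal L(L_1)$ and $0<a\le1$.
\begin{enumerate}
\item $T$ is completely continuous if and only if $\cor(T)=0$.
\item If $a<\cor(T)$, then $N_\lambda$ factors through $T$ for every absolutely
continuous finite signed measure $\lambda$ on $[-a,a]$. In particular, $U_a$
factors through $T$.
\item If $a>\cor(T)$, then $U_a$ does not factor through $T$. It is not even in
the closed ideal of $\mathcal L(L_1)$ generated by $T$.
\end{enumerate}
\end{theorem}

Four lemmas precede the proof. The first contains (1) and (3).

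\begin{lemma}\label{lem:cor}
\textup{(a)} $\cor(T)=0$ if and only if $T$ is completely continuous.

\textup{(b)} For $0\le a\le1$, the set $\cI_a=\{T:\cor(T)\le a\}$ is a closed
two-sided ideal in $\mathcal L(L_1)$.

\textup{(c)} $\cor(N_a)=\cor(U_a)=a$ for $0<a\le1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cor}]
(a) Let $T$ be completely continuous and let $\rho$ be a correlation. For all
cells $E$ and $F$,
\[
 \int_{E\times F}\rho\,d\nu_T=\lim_k\langle T(1_Ef_k),1_Fg_k\rangle=0,
\]
so $\rho=0$. Conversely, suppose that $T$ maps a weakly null sequence to a
sequence bounded away from zero. The former is uniformly integrable. Truncate it
at a high level, subtract the weak* limit of a subsequence of the truncations,
and rescale. This gives a weak*-null sequence $\{f_k\}$ in $B(L_\infty)$ with
$\inf\|Tf_k\|>0$. We may assume that $s_k=\operatorname{sign}Tf_k$ converges
weak* to some $s$. Put $g_k=(s_k-s)/2$. Since $\langle Tf_k,s\rangle\to0$, we
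have $\liminf\langle Tf_k,g_k\rangle>0$. So a subsequence of $\{f_k\otimes g_k\}$
converges to a correlation $\rho$ with $\int\rho\,d\nu_T>0$.

(b) Suppose that $T_1,T_2,\ldots\in\cI_a$ and that $|\nu_T|\ll\sigma$ for a
finite measure $\sigma=\sum c_j|\nu_{T_j}|$ with $c_j>0$. Then $T\in\cI_a$.
Indeed, any sequence $\{f_k\otimes g_k\}$ as in the definition has a subsequence
with a weak* limit $\rho$ in $L_\infty(\sigma)$. This $\rho$ is also the limit
for every finite measure that is absolutely continuous with respect to $\sigma$.
So $\{|\rho|>a\}$ is null for each $|\nu_{T_j}|$, and hence for $|\nu_T|$.

It follows that $\cI_a$ is a closed subspace, and that $|S|\le|T|$ implies
$\cor(S)\le\cor(T)$. As $|BTA|\le|B|\,|T|\,|A|$, it remains to prove
$\cor(BTA)\le\cor(T)$ for positive $A$, $B$ and $T$. For positive $T$, we assert
that $T\in\cI_a$ if and only if
\begin{equation}\label{eq:pos}
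 \limsup_k|\langle T\phi_k,\psi_k\rangle|\le a\langle Tu,v\rangle
\end{equation}
whenever $|\phi_k|\le u\in L_1$, $|\psi_k|\le v\in L_\infty$, $\phi_k\to0$
weakly in $L_1$, and $\psi_k\to0$ weak* in $L_\infty$. Such sequences are exactly
those of the form $\{uf_k\}$ and $\{vg_k\}$ with $\{f_k\}$ and $\{g_k\}$
weak*-null in $B(L_\infty)$. Thus \eqref{eq:pos} says that
\[
 \Big|\int(u\otimes v)\rho\,d\nu_T\Big|\le a\int u\otimes v\,d\nu_T
\]
for all $u,v\ge0$ and all correlations $\rho$. By martingale convergence along
products of cells, this is equivalent to $|\rho|\le a$, which proves the
assertion. Applying \eqref{eq:pos} to $A\phi_k$, $B^*\psi_k$, $Au$ and $B^*v$
shows that it passes from $T$ to $BTA$.

(c) The measure $\nu_{N_a}$ is an infinite product. So for cells $E$ and $F$ of
level $n$,
\[
 \langle N_a(1_Ef_k),1_Fg_k\rangle
 =\nu_{N_a}(E\times F)\,\langle N_af_k',g_k'\rangle,
\]
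where $f_k'$ and $g_k'$ come from $f_k$ and $g_k$ by freezing the first $n$
coordinates at the values given by $E$ and $F$. The means of $f_k'$ and $g_k'$
tend to zero, and $N_a$ has norm $a$ on the mean zero functions in $L_2$. Hence
each correlation satisfies
$|\int_{E\times F}\rho\,d\nu_{N_a}|\le a\,\nu_{N_a}(E\times F)$, and
$\cor(N_a)\le a$. Since $U_a=N_aU_1$, part (b) gives $\cor(U_a)\le\cor(N_a)$.

Now let $\rho$ be the weak* limit in $L_\infty(\nu_{U_a})$ of a subsequence of
$\{r_k\otimes r_k\}$. If $|S|=j$, then
$\int r_S\otimes r_S\,d\nu_{U_a}=a^j/(j+1)$. Send the elements of $S$ to infinity
along the subsequence, one at a time, to get
$\int\rho^j\,d\nu_{U_a}=a^j/(j+1)$. Taking $j$th roots yields
$\|\rho\|_\infty\ge a$.
\end{proof}

Let $\cP$ be the separable Banach space of finite signed measures on $\R$ that
are absolutely continuous with respect to $dt+\delta_0$. Let $\cP_b$ consist of
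those carried by $[-b,b]$. For $\lambda\in\cP$ and $s\in\R$, let
$\lambda^{(s)}\in\cP$ be the image of $\lambda$ under $t\mapsto st$. The map
$s\mapsto\lambda^{(s)}$ is bounded by $\|\lambda\|$, and it is \emph{norm}
continuous on $\R\setminus\{0\}$ by the continuity of dilations in $L_1(\R)$. So
its composition with a Borel function is Bochner integrable for any finite
measure. Integrals with values in $\cP$ are meant in this sense.

\begin{lemma}\label{lem:local}
Let $\nu$ be a finite signed measure and $\rho$ a bounded Borel function on
$\Delta\times\Delta$. Let $c>0$ be such that $\kappa=|\nu|\{|\rho|>c\}$ is
positive. Given $\lambda\in\cP$ and $\eta>0$, there are a cell $E$ of some level
$l$, and functions $v$ and $\tau$ on $\Delta$ that are constant on the cells of
level $l$, such that $|v|\le2/\kappa$, $|\tau|\le1/c$, and
\[
 \Big\|\frac1{\mu(E)}\int_{E\times\Delta}v(y)\,\lambda^{(\tau(y)\rho(x,y))}
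 \,d\nu(x,y)-\lambda\Big\|<\eta .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Put $G=\{|\rho|>c\}$ and $s=d\nu/d|\nu|$. Let $\sigma_l$ and $\theta_l$ be the
conditional expectations of $s1_G$ and $1_G/\rho$ (zero off $G$), with respect to
$|\nu|$, given the first $l$ coordinates of $x$ and $y$. Take them to be zero on
null atoms. Then $|\sigma_l|\le1$ and $|\theta_l|\le1/c$. Almost everywhere on
$G$ we have $s\sigma_l\to1$ and $\theta_l\rho\to1$, and almost everywhere off $G$
we have $\sigma_l\to0$. So the uniformly bounded functions
\[
 e_l=\|s\sigma_l\,\lambda^{(\theta_l\rho)}-1_G\lambda\|
\]
tend to zero almost everywhere. Fix $l$ with $\int e_l\,d|\nu|<\eta\kappa/2$.
Summing over the cells of level $l$ shows that one of them, $E$, satisfies
\[
 \beta:=|\nu|\big(G\cap(E\times\Delta)\big)
 >\frac\kappa2\,\mu(E)+\frac1\eta\int_{E\times\Delta}e_l\,d|\nu| .
\]
With any $x\in E$, put $v(y)=\mu(E)\sigma_l(x,y)/\beta$ and
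$\tau(y)=\theta_l(x,y)$. Then $|v|\le2/\kappa$, and the norm to be estimated is
at most $\beta^{-1}\int_{E\times\Delta}e_l\,d|\nu|<\eta$.
\end{proof}

The next lemma is the usual Riesz product construction.

\begin{lemma}\label{lem:riesz}
Let $\{h_k\}\subset B(L_\infty)$ and $0\le u\in L_1$, and suppose that
$\gamma=\sum_S|\langle u,h_S\rangle|$ is finite. Then there is
$J\in\mathcal L(L_1)$ with $\|J\|\le\gamma$ and $Jr_S=uh_S$ for all $S$. If
$u=1$, there is also a contraction $H\in\mathcal L(L_1)$ with
$\langle H\phi,r_S\rangle=\langle\phi,h_S\rangle$ for all $\phi$ and $S$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:riesz}]
The kernel $\Pi_n(x,z)=\prod_{k\le n}(1+h_k(x)r_k(z))$ is nonnegative, and
\[
 \int\Pi_n(x,z)\,d\mu(z)=1,\qquad\int u(x)\Pi_n(x,z)\,d\mu(x)\le\gamma .
\]
If $\phi$ depends on the first $n$ coordinates, then
$J\phi(x)=u(x)\int\Pi_n(x,z)\phi(z)\,d\mu(z)$, so
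$\|J\phi\|_1\le\gamma\|\phi\|_1$. Now let $u=1$. The contractions
$H_n\phi(z)=\int\phi(x)\Pi_n(x,z)\,d\mu(x)$ turn each $\phi$ into a martingale,
which is uniformly bounded if $\phi$ is bounded. Hence they converge pointwise on
$L_1$, and their limit is $H$.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $T,A,B,K\in\mathcal L(L_1)$, with $T$ not completely continuous and $K$
compact. Then $BTA+K$ factors through $T$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
By the Dunford--Pettis property of $L_1$, $T$ is not weakly compact. By the
Kadec--Pe\l czy\'nski theorem \cite[Section~5.2]{AK}, the image of the unit ball
contains a sequence that is equivalent to the unit vector basis of $\ell_1$ and
has complemented span. So there are $V\colon\ell_1\to L_1$ and
$W\colon L_1\to\ell_1$ with $WTV=I$. Compact operators on $L_1$ are
representable, and so they factor through $\ell_1$ by the Lewis--Stegall theorem
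\cite[Chapter~III]{DU}. Since $\ell_1\oplus\ell_1\cong\ell_1$, we can write
$K+BTVWTA=DC$ with $C\colon L_1\to\ell_1$ and $D\colon\ell_1\to L_1$. Put
\[
 A'=(I-VWT)A+VC,\qquad B'=B(I-TVW)+DW .
\]
Then $WTA'=C$ and $(I-TVW)TA'=TA-TVWTA$. Therefore $B'TA'=BTA+K$.
\end{proof}

Here is the plan for part (2). We send the Walsh functions to products of the
$f_k$, apply $T$, and test against products of the $g_k$. Along a sparse
subsequence the outcome resembles a mixture of the operators $N_t$, with $t$
running over the values of $\rho$. This step is in the spirit of Aldous's
subsequence principle \cite{Al}. Lemma~\ref{lem:local} tells us what to convolve
with in order to bring the mixture near $N_\lambda$. Since $N_\lambda$ is not
invertible, a small error cannot be removed by the usual perturbation argument.
However, the error is a sum of operators $CN_{\lambda'}D$ in which the measures
$\lambda'$ are very small and live on a slightly longer interval. So the
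construction can be repeated on the error, each time with unused $f_k$ and $g_k$,
much as in Scott Brown's method for solving bilinear equations \cite{Br}. Adding
up all the factors creates only compact cross terms, and Lemma~\ref{lem:absorb}
removes them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cor}, only (2) remains. Write $\nu=\nu_T$. Choose a correlation
$\rho=\lim f_k\otimes g_k$ with $R:=\|\rho\|_\infty>a$, and represent it by a
Borel function with $|\rho|\le R$ everywhere. Since $\{f_k\}$ and $\{g_k\}$ are
weak*-null, we may pass inductively to a subsequence with the following
properties. For every $n$, all cells $E,F$ of level at most $n$, and all disjoint
$P,Q\subset[n]$,
\begin{itemize}
\item[(a)] $|\langle T(1_Ef_P),1_Fg_Q\rangle|\le8^{-n}$ if $n\in P\cup Q$;
\item[(b)] $|\langle1_E,f_P\rangle|\le8^{-n}$ and
$|\langle1,g_P\rangle|\le8^{-n}$ if $n\in P$.
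\end{itemize}

Let $k=(k_1<k_2<\cdots)$ be a sequence in $\N$, and write
$k(S)=\{k_i:i\in S\}$. By (b) and Lemma~\ref{lem:riesz}, for cells $E$ and $F$
there are operators $J_{E,k}$ and $H_{F,k}$ in $\mathcal L(L_1)$ with
\[
 J_{E,k}\,r_S=\frac{1_E}{\mu(E)}f_{k(S)},\qquad
 \langle H_{F,k}\phi,r_S\rangle=\langle1_F\phi,g_{k(S)}\rangle,\qquad
 \|H_{F,k}\|\le1 .
\]
If $E$ has level $l<k_1$, then
$\|J_{E,k}\|\le1+2^l\sum_{n>l}2^{n-1}8^{-n}\le2$. If $k$ and $k'$ have no common
term, then (a) shows that the Walsh matrix of $H_{F,k'}TJ_{E,k}$ is absolutely
summable, since $[n]$ has only $3^n$ pairs of disjoint subsets. That operator is
therefore compact.

For an infinite set $M\subset\N$, let $\cA_M$ be the set of operators $J_{E,k}D$,
and let $\cB_M$ be the set of finite sums of operators $CH_{F,k}$. Here the terms
of $k$ lie in $M$, while the cells $E,F$ and the operators
$C,D\in\mathcal L(L_1)$ are arbitrary. We have just seen that
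\begin{equation}\label{eq:cross}
 BTA\text{ is compact whenever }A\in\cA_M,\ B\in\cB_{M'},\text{ and }
 M\cap M'=\emptyset .
\end{equation}

\begin{claim}
Let $0<b<b'<R$. There is a constant $\Gamma=\Gamma(b,b')$ such that, for every
$\lambda\in\cP_b$, every $\eta>0$ and every infinite $M\subset\N$, one can write
\[
 N_\lambda=BTA+\sum_{i=1}^\infty C_iN_{\lambda_i}D_i ,
\]
where $A\in\cA_M$ and $B\in\cB_M$ have norm at most $\Gamma\|\lambda\|^{1/2}$,
the $C_i$ and $D_i$ are contractions, $\lambda_i\in\cP_{b'}$, and
$\sum_i\|\lambda_i\|^{1/2}\le\eta$.
\end{claim}

To prove the Claim, put $c=bR/b'$. Then $b<c<R$, so
$\kappa=|\nu|\{|\rho|>c\}>0$. Set $\Gamma=2\kappa^{-1/2}$. We may assume
$\lambda\ne0$. Apply Lemma~\ref{lem:local}, with $\eta^2/4$ in place of $\eta$,
to get $E$, $l$, $v$ and $\tau$. Put $u=1_E/\mu(E)$. For a sequence
$l<k_1<k_2<\cdots$ in $M$, still to be chosen, define
\[
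 A=J_{E,k},\qquad B=\sum_Fv(F)\,N_{\lambda^{(\tau(F))}}H_{F,k}.
\]
The sum is over the cells $F$ of level $l$, and $v(F)$, $\tau(F)$ are the values
taken on $F$. The measures $\lambda^{(\tau(F))}$ live on $[-1,1]$ because
$b/c<1$. Since $\|H_{F,k}\phi\|_1\le\|1_F\phi\|_1$, we have
$\|B\|\le2\|\lambda\|/\kappa$. Thus $\|A\|\,\|B\|\le\Gamma^2\|\lambda\|$, and
moving a scalar from one factor to the other will give the required norm bounds.

On $\Delta\times\Delta$, regard $u$ as a function of $x$, and $v$ and $\tau$ as
functions of $y$. Given finite sets $P,Q\subset\N$, define functions $z_i$ and
$\bar z_i$ on $\Delta\times\Delta$ by the table
\[
\begin{array}{c|cccc}
 & i\notin P\cup Q & i\in P\setminus Q & i\in Q\setminus P & i\in P\cap Q\\ \hline
 z_i & 1 & f_{k_i}\otimes1 & 1\otimes g_{k_i} & f_{k_i}\otimes g_{k_i}\\
 \bar z_i & 1 & 0 & 0 & \rho
\end{array}
\]
In every column, $z_i\to\bar z_i$ weak* in $L_\infty(|\nu|)$ as $k_i\to\infty$.
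For the two middle columns this holds because the marginals of $|\nu|$ are
absolutely continuous. With $\omega_Q=\hat\lambda(|Q|)\,uv\tau^{|Q|}$, the
definitions of $A$ and $B$ give
\begin{equation}\label{eq:matrix}
 \langle BTAr_P,r_Q\rangle=\int\omega_Q\prod_iz_i\,d\nu .
\end{equation}

For $q\ge0$, let $t^q\lambda$ be the measure with density $t^q$ with respect to
$\lambda$, and put
\[
 \Lambda_q=uv\tau^q\,(t^q\lambda)^{(\tau\rho)} .
\]
As $|\tau\rho|\,b\le Rb/c=b'$, this is a Bochner integrable function from
$\Delta\times\Delta$ into $\cP_{b'}$. Its moments are
\begin{equation}\label{eq:moments}
 \hat\Lambda_q(j)=\hat\lambda(q+j)\,uv\tau^{q+j}\rho^j .
\end{equation}
Define members of $\cP_{b'}$ by
\[
 \lambda_0=\int\Lambda_0\,d\nu,\qquad
 \lambda_{n,P,Q}=\int z_1\cdots z_{n-1}(z_n-\bar z_n)\,\Lambda_{|Q|}\,d\nu
 \quad(n\ge1;\ P,Q\subset[n]).
\]
By Lemma~\ref{lem:local}, $\|\lambda-\lambda_0\|^{1/2}<\eta/2$. The measure
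$\lambda_{n,P,Q}$ involves only $k_1,\dots,k_n$. When $k_1,\dots,k_{n-1}$ are
fixed, it tends to zero in norm as $k_n\to\infty$. Indeed, the integrals of a
fixed Bochner integrable function against a weak*-null sequence tend to zero in
norm, as one sees by approximating with simple functions. So we can choose the
$k_n$ in $M$ one after another to ensure that
\[
 \|\lambda_{n,P,Q}\|^{1/2}\le\tfrac12\,\eta\,8^{-n}\qquad(P,Q\subset[n]).
\]
The sum of these square roots over all $n$, $P$ and $Q$ is then at most $\eta/2$.

For $P,Q\subset[n]$, let $C_{n,Q}$ shift the coordinates forward by $n$ and then
multiply by $r_Q$. Let $D_{n,P}$ multiply by $r_P$, integrate out the first $n$
coordinates, and shift back. These are contractions on $L_1$, and for
$P'\subset[n]$,
\[
 C_{n,Q}\,r_S=r_{Q\cup(S+n)},\qquad D_{n,P}\,r_{P'\cup(S+n)}=\delta_{P,P'}\,r_S .
\]
We show that
\begin{equation}\label{eq:expansion}
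 BTA=N_{\lambda_0}+\sum_{n\ge1}\ \sum_{P,Q\subset[n]}
 C_{n,Q}N_{\lambda_{n,P,Q}}D_{n,P}.
\end{equation}
The series converges in norm, so it is enough to compare Walsh matrices. Fix
arbitrary finite sets $P$ and $Q$. By \eqref{eq:moments},
\[
 \langle N_{\lambda_0}r_P,r_Q\rangle=\int\omega_Q\prod_i\bar z_i\,d\nu ,
\]
both sides being zero if $P\ne Q$. In the $n$th term of \eqref{eq:expansion},
only the summand indexed by $P\cap[n]$ and $Q\cap[n]$ can contribute to the
$(P,Q)$ entry. Its contribution is
\[
 \int\omega_Q\Big(\prod_{i<n}z_i\Big)(z_n-\bar z_n)
 \Big(\prod_{i>n}\bar z_i\Big)\,d\nu .
\]
Indeed, the contribution and this integral both vanish unless
$P\setminus[n]=Q\setminus[n]$. In that case they agree by \eqref{eq:moments},
with $q=|Q\cap[n]|$ and $j=|Q\setminus[n]|$. The sum over $n$ telescopes to
$\int\omega_Q(\prod z_i-\prod\bar z_i)\,d\nu$. In view of \eqref{eq:matrix}, this
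proves \eqref{eq:expansion}. Hence
\[
 N_\lambda=BTA+N_{\lambda-\lambda_0}
 -\sum_{n,P,Q}C_{n,Q}N_{\lambda_{n,P,Q}}D_{n,P},
\]
and the Claim is proved.

Now let $\lambda\in\cP_a$. Choose $a=a_0<a_1<\cdots<R$ and put
$\Gamma_j=\Gamma(a_j,a_{j+1})$. Choose pairwise disjoint infinite sets
$M_{j,i}\subset\N$ for $j\ge0$ and $i\ge1$. Starting from $W_0=N_\lambda$, we
construct operators
\[
 W_j=\sum_iC_{j,i}N_{\lambda_{j,i}}D_{j,i},\qquad\lambda_{j,i}\in\cP_{a_j},
 \qquad s_j:=\sum_i\|\lambda_{j,i}\|^{1/2}<\infty,
\]
in which the $C_{j,i}$ and $D_{j,i}$ are contractions. Given $W_j$, apply the
Claim to each $\lambda_{j,i}$, with $b=a_j$, $b'=a_{j+1}$, $M=M_{j,i}$ and
$\eta=2^{-j-i}/(1+\Gamma_{j+1})$. Compose with $C_{j,i}$ and $D_{j,i}$, and sum
over $i$. The result is
\[
 W_j=\sum_iB_{j,i}TA_{j,i}+W_{j+1},
\]
where $A_{j,i}\in\cA_{M_{j,i}}$, $B_{j,i}\in\cB_{M_{j,i}}$, the operator $W_{j+1}$
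has the required form, and
\[
 \sum_i\|A_{j,i}\|\le\Gamma_js_j,\qquad\sum_i\|B_{j,i}\|\le\Gamma_js_j,\qquad
 s_{j+1}\le\frac{2^{-j}}{1+\Gamma_{j+1}} .
\]
Since $\|W_j\|\le s_j^2\to0$, we get $N_\lambda=\sum_{j,i}B_{j,i}TA_{j,i}$. Since
$\sum_j\Gamma_js_j<\infty$, the series $A=\sum_{j,i}A_{j,i}$ and
$B=\sum_{j,i}B_{j,i}$ converge absolutely. By \eqref{eq:cross},
\[
 BTA-N_\lambda=\sum_{(j,i)\ne(j',i')}B_{j',i'}TA_{j,i}
\]
is compact. By Lemma~\ref{lem:absorb}, $N_\lambda$ factors through $T$.
\end{proof}

Theorem~\ref{thm:main} applies to many other ranges.

\begin{corollary}\label{cor:lattice}
Let $X$ be a closed subspace of a Banach lattice that contains no isomorphic copy
of $c_0$. Let $\mathfrak C_X$ be the class of non-completely-continuous operators
from $L_1$ into $X$.
\begin{enumerate}
\item An operator $T\colon L_1\to X$ is in $\mathfrak C_X$ if and only if
$U_{1/n}$ factors through $T$ for some $n$. In particular, $\{U_{1/n}:n\in\N\}$
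is universal for $\mathfrak C_{L_1}$.
\item If $\mathfrak C_X$ is not empty, then it has a countable universal set but
no finite one.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
(1) The condition is sufficient because $U_{1/n}$ is not completely continuous.
For necessity we may assume that $X$ is the lattice itself. Then $X$ is a
KB-space, so its norm is order continuous and $T$ has a modulus
\cite[Theorems~4.60 and~4.75]{AB}. Put $e=|T|1$. The range of $T$ lies in the
closed ideal $X_e$ generated by $e$, which is a projection band. Being order
continuous with a weak unit, $X_e$ may be regarded as an order ideal in $L_1(m)$
for some probability $m$, with continuous inclusion \cite[Theorem~1.b.14]{LT}.

As in the proof of Lemma~\ref{lem:cor}(a), there is a weak*-null sequence
$\{f_k\}$ in $B(L_\infty)$ with $\inf\|Tf_k\|_X>0$. We have $|Tf_k|\le e$. By
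order continuity, no subsequence of $\{Tf_k\}$ tends to zero $m$-almost
everywhere. So $T$ is not completely continuous as an operator into $L_1(m)$. Its
range lies in the $L_1$-space of a countably generated $\sigma$-algebra, which is
complemented in $L_1(m)$ and embeds in $L_1$. Composing these maps gives
$V\colon X\to L_1$ such that $VT$ is not completely continuous. Now apply
Theorem~\ref{thm:main} to $VT$.

(2) Take $T\in\mathfrak C_X$ and write $U_a=BTA$. Put $S_n=TAU_{1/n}$. Then
$BS_nr_k=\frac a{4n}r_k$, so $S_n\in\mathfrak C_X$. Since $S_n$ factors through
$U_{1/n}$, the set $\{S_n\}$ is universal by (1). Suppose that a finite set were
universal. Since $U_b=N_{b/b'}U_{b'}$ for $b\le b'$, a single $U_b$ would factor
through all of its members. It would then factor through every $S_n$, and so
through every $U_{1/n}$. This contradicts Lemma~\ref{lem:cor} when $1/n<b$.
\end{proof}

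The hypothesis on $c_0$ cannot be dropped. If $X$ is separable and contains
$c_0$, then $T_0\colon L_1\to c_0\subset X$ is universal for $\mathfrak C_X$ by
\cite[Corollary~4]{GJ}, and no $U_a$ factors through it. Thus, for a separable
Banach lattice $X$ with $\mathfrak C_X\ne\emptyset$, the least size of a universal
set is $1$ if $X$ contains $c_0$ and is $\aleph_0$ otherwise.

Johnson, Pisier and Schechtman \cite{JPS} found continuum many closed ideals of
strictly singular operators in $\mathcal L(L_1)$. They asked whether more than
three proper closed ideals are \emph{large}, that is, contain an operator that is
not strictly singular. Nasseri \cite{N} recently exhibited a fourth, inside the
completely continuous operators. The ideals $\cI_a$ are all large, and they lie
above the completely continuous operators.

\begin{corollary}\label{cor:ideals}
The sets $\cI_a$, $0\le a<1$, form a strictly increasing chain of proper closed
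ideals in $\mathcal L(L_1)$, and $\cI_0$ is the ideal of completely continuous
operators. For each such $a$, the set $\{U_b:a<b\le1,\ b\text{ rational}\}$ is
universal for $\mathcal L(L_1)\setminus\cI_a$, and no finite set is.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:ideals}]
By Lemma~\ref{lem:cor}, $U_b\in\cI_b\setminus\cI_a$ for $a<b$. Universality
follows from Theorem~\ref{thm:main}(2). If $T_1,\dots,T_m\notin\cI_a$ and
$a<b<\min_i\cor(T_i)$, then no $T_i$ factors through $U_b$.
\end{proof}

We turn to arbitrary domains. A set $\mathcal D\subset\N^{\N}$ is
\emph{dominating} if for each $p\in\N^{\N}$ there is $q\in\mathcal D$ with
$p(k)\le q(k)$ for all large $k$. The least cardinality of a dominating set is
denoted by $\dd$. One has $\aleph_1\le\dd\le2^{\aleph_0}$, and ZFC does not decide
whether either inequality is strict \cite{Bl}.

\begin{theorem}\label{thm:d}
The least cardinality of a universal set for the class of all
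non-completely-continuous operators between Banach spaces is $\dd$.
\end{theorem}

The upper estimate uses Fremlin's theorem \cite{F} that there are $\dd$ compact
subsets of $\mathbb Q$ such that every compact subset of $\mathbb Q$ lies in one
of them. Fremlin's work was applied to weakly compact sets in \cite{APR} and to
Schreier families in \cite{BR}. Formal identities on spaces of Schreier type
were used for universality questions in \cite{C}. The lower estimate develops an
idea of \cite{GJ}, which is to test against a weakly null basis that stays close
to the $\ell_1$ basis for a long time.

\begin{proof}[Proof of Theorem~\ref{thm:d}]
Call a family $\cF$ of finite subsets of $\N$ \emph{admissible} if it contains
the singletons, is closed under taking subsets, and is compact in
$\{0,1\}^{\N}$. Let $X_\cF$ be the completion of $c_{00}$ under
\[
 \|x\|_\cF=\sup_{F\in\cF}\sum_{n\in F}|x(n)| ,
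\]
and let $I_\cF\colon X_\cF\to\ell_\infty$ be the formal identity. Sending $x$ to
the function $F\mapsto\sum_{n\in F}x(n)$ embeds $X_\cF$ isomorphically in
$C(\cF)$, and it takes the unit vectors $e_n$ to a bounded pointwise null
sequence. So $\{e_n\}$ is weakly null, and $I_\cF$ is not completely continuous.

We first find a universal set of size at most $\dd$. The finite subsets of $\N$
form a countable metrizable space without isolated points, which is therefore
homeomorphic to $\mathbb Q$. A compact family of finite sets stays compact when
we add the singletons, the empty set, and all subsets of its members. So
Fremlin's theorem gives a collection $\mathfrak G$ of at most $\dd$ admissible
families such that each admissible family is contained in a member of
$\mathfrak G$.

Let $T\colon X\to Z$ fail to be completely continuous. Choose a weakly null
sequence $\{x_n\}$ in $B(X)$ such that $\{Tx_n\}$ is basic and bounded away from
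zero. Extending its biorthogonal functionals gives $B\colon Z\to\ell_\infty$ with
$BTx_n=e_n$. Let $\cF$ consist of the sets with at most one element, together
with the finite sets $F$ for which some $x^*\in B(X^*)$ satisfies
$|x^*(x_n)|\ge2^{-\min F}$ for all $n\in F$. This family is closed under taking
subsets. Since $B(X^*)$ is weak* compact and $\{x_n\}$ is weakly null, no
infinite set has all its initial segments in $\cF$. So $\cF$ is admissible.

Given $x^*\in B(X^*)$, put $F_j=\{n:|x^*(x_n)|\ge2^{-j}\}$ for $j\ge1$. Then
$F_j\cap[j,\infty)\in\cF$ and $|x^*(x_n)|\le\sum_j2^{-j}1_{F_j}(n)$. Hence, for
$\alpha\in c_{00}$,
\[
 \Big|x^*\Big(\sum_n\alpha_nx_n\Big)\Big|
 \le\sum_j2^{-j}\sum_{n\in F_j}|\alpha_n|
 \le\sum_jj\,2^{-j}\|\alpha\|_\cF=2\|\alpha\|_\cF .
\]
If $\cF\subset\mathcal G\in\mathfrak G$, then $Ae_n=x_n$ defines an operator
$A\colon X_{\mathcal G}\to X$, and $BTA=I_{\mathcal G}$. Thus
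$\{I_{\mathcal G}:\mathcal G\in\mathfrak G\}$ is universal.

For the lower estimate, we attach a function $q_S\in\N^{\N}$ to each
non-completely-continuous operator $S\colon Y\to Z$. Choose a normalized weakly
null sequence $\{y_n\}$ and $\delta>0$ with $\|Sy_n-Sy_m\|\ge\delta$ for $n\ne m$.
The functions $y^*\mapsto|y^*(y_n)|$ form a weakly null sequence in
$C(B(Y^*),w^*)$. By Mazur's theorem, for each $k$ there are a finite set $G_k$
and numbers $\alpha_{k,n}\ge0$, $n\in G_k$, with sum one, such that
\begin{equation}\label{eq:mazur}
 \sum_{n\in G_k}\alpha_{k,n}|y^*(y_n)|\le k^{-k}\|y^*\|\qquad(y^*\in Y^*).
\end{equation}
In particular, each $\alpha_{k,n}\le k^{-k}$. Put $q_S(k)=|G_k|$.

For a nondecreasing $p\in\N^{\N}$, the family
$\cF_p=\{\emptyset\}\cup\{F:|F|\le p(\min F)\}$ is admissible. We show that
\begin{equation}\label{eq:dom}
 \text{if $S$ factors through $I_{\cF_p}$, then $p(k)<q_S(k)$ for all large $k$.}
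\end{equation}
Let $S=BI_{\cF_p}A$, and put $x_n=Ay_n$ and $\epsilon=\delta/(3\|B\|)$. Then
$\|x_n-x_m\|_\infty\ge3\epsilon$ for $n\ne m$. Fix $k$, and call $n$ \emph{bad} if
$|x_n(i)|\le\epsilon$ for all $i>k$. The restrictions to $[k]$ of the $x_n$ with
$n$ bad are $3\epsilon$-separated in the ball of radius $\|A\|$ in
$\ell_\infty^k$. So there are at most $\gamma^k$ bad indices, where
$\gamma=1+2\|A\|/\epsilon$. If $k$ is large, then $\gamma^kk^{-k}\le\frac12$, and
the indices in $G_k$ that are not bad carry total weight at least $\frac12$. For
each of them choose $i(n)>k$ with $|x_n(i(n))|>\epsilon$. Let $F$ be the set of
the chosen $i(n)$.

Suppose that $p(k)\ge q_S(k)$. Then $F\in\cF_p$, so each functional
$x^*=\sum_{i\in F}\pm e_i^*$ has norm at most one on $X_{\cF_p}$. The average of
$|x^*(x_n)|$ over all choices of signs is at least $\max_{i\in F}|x_n(i)|$.
Averaging \eqref{eq:mazur} for $y^*=A^*x^*$ therefore gives
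$\epsilon/2\le\|A\|k^{-k}$. This is false for large $k$, which proves
\eqref{eq:dom}.

If $\mathfrak S$ is universal, then through each $I_{\cF_p}$ there factors some
$S\in\mathfrak S$. By \eqref{eq:dom}, the set $\{q_S:S\in\mathfrak S\}$ is
dominating. Hence $|\mathfrak S|\ge\dd$.
\end{proof}

In particular, the existence of a universal set of size $\aleph_1$ is independent
of ZFC, and so is the existence of one of size less than $2^{\aleph_0}$.

Theorem~\ref{thm:main} leaves two points open. It says nothing about the
borderline case $a=\cor(T)$. Also, the absolute continuity of $\lambda$ was used
for the norm continuity of $s\mapsto\lambda^{(s)}$, and we do not know whether an
unaveraged biased coin $N_a$, with $a>0$, must factor through each
non-completely-continuous operator in $\mathcal L(L_1)$.

\begin{thebibliography}{APR}

\bibitem[AK]{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach Space
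Theory}, Springer, 2006.

\bibitem[Al]{Al} D. J. Aldous, \emph{Limit theorems for subsequences of
arbitrarily-dependent sequences of random variables}, Z. Wahrsch. Verw. Gebiete
\textbf{40} (1977), 59--82.

\bibitem[AB]{AB} C. D. Aliprantis and O. Burkinshaw, \emph{Positive Operators},
Springer, 2006.

\bibitem[APR]{APR} A. Avil\'es, G. Plebanek and J. Rodr\'iguez, \emph{Tukey
classification of some ideals in $\omega$ and the lattices of weakly compact sets
in Banach spaces}, arXiv:1406.5526.

\bibitem[BC]{BC} K. Beanland and R. M. Causey, \emph{Genericity and universality
for operator ideals}, arXiv:1711.09244.

\bibitem[BR]{BR} K. Beanland and C. Rosendal, \emph{Transfinite Schreier families
and cardinal invariants}, arXiv:2608.28900.

\bibitem[Bl]{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the
continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem[Bo]{Bo} J. Bourgain, \emph{A characterization of non-Dunford--Pettis
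operators on $L^1$}, Israel J. Math. \textbf{37} (1980), 48--53.

\bibitem[Br]{Br} S. W. Brown, \emph{Some invariant subspaces for subnormal
operators}, Integral Equations Operator Theory \textbf{1} (1978), 310--333.

\bibitem[C]{C} R. M. Causey, \emph{The complexity of some ordinal determined
classes of operators}, arXiv:1905.10663.

\bibitem[DU]{DU} J. Diestel and J. J. Uhl, Jr., \emph{Vector Measures}, Amer.
Math. Soc., 1977.

\bibitem[F]{F} D. H. Fremlin, \emph{Families of compact sets and Tukey's
ordering}, Atti Sem. Mat. Fis. Univ. Modena \textbf{39} (1991), 29--50.

\bibitem[GJ]{GJ} M. Girardi and W. B. Johnson, \emph{Universal
non-completely-continuous operators}, Israel J. Math. \textbf{99} (1997),
207--219; arXiv:math/9504205.

\bibitem[J]{J} W. B. Johnson, \emph{A universal non-compact operator}, Colloq.
Math. \textbf{23} (1971), 267--268.

\bibitem[JPS]{JPS} W. B. Johnson, G. Pisier and G. Schechtman, \emph{Ideals in
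$L(L_1)$}, arXiv:1811.06571.

\bibitem[K]{K} N. J. Kalton, \emph{The endomorphisms of $L_p$ $(0\le p\le1)$},
Indiana Univ. Math. J. \textbf{27} (1978), 353--381.

\bibitem[LP]{LP} J. Lindenstrauss and A. Pe\l czy\'nski, \emph{Absolutely summing
operators in $\mathcal L_p$-spaces and their applications}, Studia Math.
\textbf{29} (1968), 275--326.

\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces
II}, Springer, 1979.

\bibitem[N]{N} A. B. Nasseri, \emph{Large ideals in $B(L^1(0,1))$},
arXiv:2609.18348.

\bibitem[R]{R} H. P. Rosenthal, \emph{Convolution by a biased coin}, The Altgeld
Book 1975/76, University of Illinois Functional Analysis Seminar.

\bibitem[W]{W} H. S. Witsenhausen, \emph{On sequences of pairs of dependent random
variables}, SIAM J. Appl. Math. \textbf{28} (1975), 100--113.

\end{thebibliography}

\end{document}
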